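\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\section}[block]{\Large\sc\filcenter}{\thesection.}{5pt}{}
\titleformat{\subsection}[block]{\sc\filcenter}{\thesubsection.}{5pt}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\str}[1]{\mathfrak{#1}}
\newcommand{\pr}[1]{\mathrm{#1}}
\newcommand{\FO}{\ensuremath{\mathrm{FO}}}
\newcommand{\LFP}{\ensuremath{\mathrm{LFP}}}
\newcommand{\FPC}{\ensuremath{\mathrm{FPC}}}
\newcommand{\Datalog}{\ensuremath{\texttt{Datalog}(\neg)}}
\newcommand{\EL}[1]{\ensuremath{\exists L^{#1}_{\infty\omega}}}
\newcommand{\LT}{{\L}o\'s-Tarski}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Extension Preservation in the Finite\\ Has No Effective Syntax}
\author{Claude}
\date{Autonomous unpublished manuscript}
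\maketitle

\begin{abstract}
The \LT\ theorem is false on finite structures, and Dawar and Sankaran showed that no bound on quantifier alternation covers all first-order properties closed under extensions. We show that the theorem has no effective replacement at all. Given any recursively enumerable set of extension-closed sentences of first-order logic, or even of least fixed-point logic, there is an extension-closed $\Pi_2$ property of finite graphs that none of them defines. This remains true for fixed-point logic with counting if, and only if, there is no p-optimal propositional proof system. We also give an extension-closed $\Pi_2$ property of finite graphs that is not definable in existential infinitary logic with finitely many variables, and hence not in Datalog with negation. This answers a question of Rosen and Weinstein. Finally, we extend the Dawar-Sankaran hierarchy to graphs and settle all of its levels.
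\end{abstract}

\section{Introduction}

A preservation theorem supplies a syntax for a semantic property. The \LT\ theorem does this for closure under extensions: the existential sentences are a decidable set, each of them is preserved under extensions, and up to equivalence they include every sentence of first-order logic (\FO) that is so preserved. Tait~\cite{tait} and Gurevich~\cite{gurevich} showed that the last clause fails when only finite structures are considered, and Chen and Flum~\cite{CF21} showed that it fails on finite graphs. By contrast, the homomorphism preservation theorem survives in the finite~\cite{rossman}.

One response to the failure is to restrict the structures, as in~\cite{ADG}. Another, advocated by Alechina and Gurevich~\cite{AG}, is to look for a new syntax for the old semantic property. The strongest obstacle known to us is due to Dawar and Sankaran~\cite{DS}. For each $n$ they construct an extension-closed $\Sigma_{2n+1}$ sentence that is not equivalent in the finite to a $\Pi_{2n+1}$ sentence. This excludes the prefix classes as candidates, but leaves room for a fragment of some other shape. We exclude every candidate. That is, we show that each recursively enumerable set of extension-closed sentences misses some extension-closed $\Pi_2$ property of finite graphs, and this holds even if the sentences are drawn from least fixed-point logic, \LFP\ (Theorem~\ref{thm:syntax}). The prefix $\Pi_2$ is the lowest possible. Moreover, the corresponding statement for fixed-point logic with counting is equivalent to the non-existence of a p-optimal proof system (Theorem~\ref{thm:counting}), so proving it would separate P from NP.

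The most prominent candidate has been \Datalog, the existential fragment of \LFP, which expresses the examples of Tait, of Gurevich and of Dawar and Sankaran. Rosen and Weinstein~\cite{RW} asked whether it expresses every extension-closed first-order property, and the question is recorded as open in~\cite{DS}. Theorem~\ref{thm:syntax} gives a negative answer. We also give an explicit $\Pi_2$ counterexample, which is not even definable in the existential infinitary logic \EL{\omega} (Theorem~\ref{thm:infinitary}). An extension-closed \LFP\ property outside \Datalog\ can already be obtained by combining results of Dawar and Kreutzer~\cite{DK} and Feder and Vardi~\cite{FV}. That property is closed under homomorphisms, so by~\cite{rossman} it is not first-order.

We also complete the hierarchy theorem of~\cite{DS}. The vocabulary there grows with $n$, and the classes $\Sigma_n$ for even $n>2$ and $\Pi_n$ for odd $n$ are left open, as is the case of graphs. We settle every level, on graphs (Theorem~\ref{thm:hierarchy}). Our results differ in kind from the non-computability results of~\cite{gurevich,CF21}. Those concern recognizing or translating a \emph{given} sentence, whereas ours concern which properties can be defined at all.

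Section~\ref{sec:prelim} fixes notation and states the results we rely on. Section~\ref{sec:properties} constructs the sentences and translates them to graphs. The four theorems are stated and proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

Vocabularies are finite and relational. All structures are finite and non-empty, and graphs are simple and undirected. Substructures are always induced, and we write $\str{A}\subseteq\str{B}$ for the substructure relation. A sentence $\phi$ is \emph{extension-closed} if $\str{A}\models\phi$ and $\str{A}\subseteq\str{B}$ imply $\str{B}\models\phi$. For a \emph{graph sentence}, both this notion and equivalence refer to graphs only. Since failing to be a graph is an existential condition, our theorems on graphs also hold over all structures with one binary relation.

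A formula is $\Sigma_n$ (or $\Pi_n$) if the usual prenex rules turn it into one with at most $n$ blocks of quantifiers, the first being existential (or universal). We refer to~\cite{libkin} for \LFP\ and to~\cite{otto} for fixed-point logic with counting, \FPC. About \FPC\ we need two facts. Its sentences can be evaluated in polynomial time, with a time bound computable from the sentence. Also, from a polynomially clocked machine deciding a set $X$ of numbers written in unary, one can compute an \FPC\ sentence saying that the size of the structure is in $X$. The latter is the Immerman-Vardi theorem applied to the number sort.

\Datalog\ is Datalog in which rule bodies may contain negated equalities and negated input atoms. The logic \EL{k} consists of the formulas in $k$ variables built from atoms and negated atoms by existential quantification and arbitrary conjunctions and disjunctions. The union over all $k$ is \EL{\omega}. Sentences of these logics are extension-closed. We use the existential pebble game in the following form.

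\begin{theorem}[\cite{KV,RW}]\label{thm:pebble}
Every \Datalog\ sentence is equivalent to one of \EL{\omega}. Further, let $F$ be a non-empty set of partial isomorphisms from $\str{A}$ to $\str{B}$, closed under restriction, such that each member of $F$ defined on fewer than $k$ elements can be extended within $F$ to any given element of $\str{A}$. Then every \EL{k} sentence true in $\str{A}$ is true in $\str{B}$.
\end{theorem}

A non-empty \emph{word} over an alphabet $\Delta$ is regarded as a structure with a linear order $\leq$, its successor relation $S$, unary relations $\pr{Min}$ and $\pr{Max}$ for the endpoints, and a unary relation $Q_a$ for each $a\in\Delta$. First-order definable sets of words are regular~\cite{libkin}. By results of Brzozowski and Knast~\cite{BK} and Thomas~\cite{thomas}, there is no $n$ such that, over every alphabet, every \FO\ sentence is equivalent on words to a $\Sigma_n$ sentence. This has the following well-known consequence.

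\begin{lemma}\label{lem:dotdepth}
For each $n\geq 1$ there is a $\Pi_n$ sentence, over some alphabet, that is not equivalent on words to a $\Sigma_n$ sentence.
\end{lemma}
\begin{proof}
Suppose not, and let $\pi(x_1,\ldots,x_k)$ be a $\Pi_n$ formula. Over the alphabet $\Delta\times\{0,1\}^k$, a $\Pi_n$ sentence says that $\pi(\bar x)$ holds whenever each $x_i$ carries the $i$th mark. Take an equivalent $\Sigma_n$ sentence and express its letter predicates by the $Q_a$ and equalities with the $x_i$. The result is a $\Sigma_n$ formula equivalent on words to $\pi(\bar x)$. So on words the $\Sigma_n$ formulas are closed under negation as well as $\vee$ and $\exists$, and they exhaust \FO.
\end{proof}

By a \emph{machine} we mean a nondeterministic Turing machine with one tape, infinite to the right. Unless an input is mentioned, it starts on the blank tape. A \emph{proof system} is a polynomial-time function onto the set of propositional tautologies. It is \emph{p-optimal} if the proofs of any other system can be translated into it in polynomial time~\cite{KP}. Such a system exists if $\mathrm{P}=\mathrm{NP}$.

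\begin{theorem}[Chen and Flum~\cite{CF10,CF12}]\label{thm:CF}
There is a p-optimal proof system if, and only if, some algorithm decides, given a machine $M$ and a number $m$, whether $M$ accepts in at most $m$ steps, and runs for each fixed $M$ in time polynomial in $m$.
\end{theorem}

\section{The Extension-Closed Properties}\label{sec:properties}

Like Tait's example, our sentences say that either some universal axioms fail, or the structure is complete in a suitable sense. We give two constructions. The first is a direct use of Tait's idea and suffices for the alternation hierarchy. The second yields sentences whose closure under extensions depends on the unsatisfiability of a system of constraints.

\subsection{Properties of Words}

Let $\pr{WordAx}$ be the universal sentence saying that $\leq$ is a linear order, that $S$ is contained in its successor relation, that $\pr{Min}$ can hold only of the least element and $\pr{Max}$ only of the greatest, and that each element is in exactly one $Q_a$. Put
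\[
\pr{Whole} \;:=\; \exists x\,\pr{Min}(x)\wedge\forall x\,\big(\pr{Max}(x)\vee\exists y\,S(x,y)\big).
\]
The models of $\pr{WordAx}\wedge\pr{Whole}$ are exactly the words. For an \FO\ sentence $\phi$, let $\phi^+ := \neg\pr{WordAx}\vee(\pr{Whole}\wedge\phi)$.

\begin{lemma}\label{lem:words}
The sentence $\phi^+$ agrees with $\phi$ on words and is definable in \Datalog. It is $\Pi_n$ if $\phi$ is $\Pi_n$ and $n\geq2$, and it is $\Sigma_n$ if $\phi$ is $\Sigma_n$ and $n\geq3$.
\end{lemma}
\begin{proof}
As $\pr{Whole}$ is $\Pi_2$, only definability needs an argument. Take a deterministic automaton for the language of $\phi$, with initial state $q_0$ and transitions $q\mapsto q\cdot a$. Use the rules
\[
I_{q_0\cdot a}(x)\leftarrow \pr{Min}(x),Q_a(x)
\qquad\text{and}\qquad
I_{q\cdot a}(y)\leftarrow I_q(x),S(x,y),Q_a(y),
\]
with $\pr{Goal}\leftarrow I_q(x),\pr{Max}(x)$ for accepting $q$. A model of $\pr{WordAx}$ has an $S$-path from $\pr{Min}$ to $\pr{Max}$ just in case it is a word, so on such a model the program expresses $\pr{Whole}\wedge\phi$. Now add rules for the existential sentence $\neg\pr{WordAx}$.
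\end{proof}

\subsection{Trees and Constraints}

Let $\beta$ be the vocabulary with binary symbols $\leq$, $\pr{Child}$ and unary symbols $\pr{Root}$, $\pr{Leaf}$. A \emph{tree} is a rooted tree in which each node has zero or two children, regarded as a $\beta$-structure with $\leq$ the ancestor order. The children of a node are not ordered. Write $\pr{Kids}(p,u,v)$ for $\pr{Child}(p,u)\wedge\pr{Child}(p,v)\wedge u\neq v$, and let $\pr{TreeAx}$ be the universal closure of the following conditions.
\begin{enumerate}[(T1)]
\item $\leq$ is a partial order, and $x\leq p\wedge y\leq p\rightarrow x\leq y\vee y\leq x$.
\item $\pr{Root}(p)\rightarrow p\leq x$, and $\pr{Leaf}(p)\rightarrow\neg(p<x)$.
\item $\pr{Child}(p,u)\rightarrow p<u\wedge\neg(p<x<u)$.
\item $\pr{Kids}(p,u,v)\wedge p<x\rightarrow u\leq x\vee v\leq x$.
\end{enumerate}
Also put
\[
\pr{Full}\;:=\;\exists p\,\pr{Root}(p)\wedge\forall p\,\big(\pr{Leaf}(p)\vee\exists u\exists v\,\pr{Kids}(p,u,v)\big).
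\]

\begin{lemma}\label{lem:tree}
The models of $\pr{TreeAx}\wedge\pr{Full}$ are exactly the trees. No proper extension of a tree satisfies $\pr{TreeAx}$.
\end{lemma}
\begin{proof}
Trees satisfy both sentences. Conversely, in a model, $\leq$ is the ancestor order of a rooted tree whose root is the only element in $\pr{Root}$. A node in $\pr{Leaf}$ has no children. Any other node has two $\pr{Child}$-successors, which are children by (T3) and are its only children by (T4).

Now let $T\subseteq T'$, where $T$ is a tree and $T'\models\pr{TreeAx}$, and let $x\in T'$. By (T2) there is $p\in T$ with $p\leq x$, and we choose a maximal one. If $p<x$, then $p$ is not a leaf by (T2), and (T4) contradicts maximality. So $x=p\in T$.
\end{proof}

A \emph{constraint} is a sentence $\theta=\forall z_1\cdots\forall z_r\,\chi$, where $\chi$ is quantifier-free over $\beta\cup\rho$ for some set $\rho$ of new symbols, at least one of which occurs in $\chi$. It is \emph{satisfiable on} a tree $T$ if some expansion of $T$ is a model of it.

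We restate this in local terms. A \emph{label} assigns a truth value to each $\rho$-atom occurring in $\chi$. Let $L$ be the set of labels. A \emph{piece} is a pair $(\bar s,a)\in T^r\times L$. It gives the value $a(\alpha)$ to the fact $\alpha(\bar s)$ obtained by substituting $\bar s$ for $\bar z$ in the atom $\alpha$. Two pieces, not necessarily distinct, \emph{clash} if
\begin{itemize}
\item they give opposite values to some fact; or
\item one of them, say $(\bar s,a)$, falsifies $\chi(\bar s)$ when $\beta$-atoms are evaluated in $T$ and $\rho$-atoms by $a$.
\end{itemize}
For fixed $a,b\in L$, a quantifier-free $\beta$-formula $\pr{Clash}_{a,b}(\bar s,\bar t)$ expresses that $(\bar s,a)$ and $(\bar t,b)$ clash. A \emph{solution} is a map $f:T^r\to L$ such that there is no clash among the pieces $(\bar s,f(\bar s))$. A solution exists exactly when $\theta$ is satisfiable on $T$.

\subsection{First-Order Definitions}

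Fix a constraint $\theta$. The vocabulary $\sigma_\theta$ extends $\beta$ by a unary symbol $\pr{Node}$, binary symbols $P_1,\ldots,P_{2r}$, and a binary symbol $K_a$ for each $a\in L$. Below, $\bar s$ and $\bar t$, with or without decorations, range over $r$-tuples of elements in $\pr{Node}$. Put
\[
\pr{At}(x,\bar s,\bar t):=\bigwedge_{i=1}^{r}\big(P_i(x,s_i)\wedge P_{r+i}(x,t_i)\big),
\qquad
K(x,y):=\bigvee_{a\in L}K_a(x,y).
\]
When $\pr{At}(x,\bar s,\bar t)$ holds, we call $x$ a \emph{token at} $(\bar s,\bar t)$. One may think of a token as carrying two hidden labels, one for $\bar s$ and one for $\bar t$. Then $K_a(v,x)$ says that $v$ conflicts with $x$, and that the conflict reveals the second label of $x$ to be $a$.

Let $\pr{Ax}_\theta$ be the universal sentence expressing the following.
\begin{enumerate}[({A}1)]
\item The elements in $\pr{Node}$ satisfy $\pr{TreeAx}$.
\item If $u\neq v$ are tokens at $(\bar s_1,\bar s_2)$, $x_1$ is a token at $(\bar s_1,\bar t_1)$ and $x_2$ is a token at $(\bar s_2,\bar t_2)$, then
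\[ K(u,x_1)\vee K(v,x_1)\vee K(u,x_2)\vee K(v,x_2). \]
\item For all $a,b\in L$: if $x$ is a token at $(\bar s,\bar t)$ and $y$ is a token at $(\bar s',\bar t')$, then
\[ K_a(v,x)\wedge K_b(v,y)\wedge\pr{Clash}_{a,b}(\bar t,\bar t')\rightarrow K(x,y). \]
\end{enumerate}
Let $\pr{Good}_\theta$ say that the elements in $\pr{Node}$ satisfy $\pr{Full}$, that there is a token at every $(\bar s,\bar t)$, and that $K(x,y)$ holds for no tokens $x$ and $y$. This is a $\Pi_2$ sentence, and therefore so is
\[
\psi_\theta\;:=\;\neg\pr{Ax}_\theta\vee\pr{Good}_\theta .
\]
The point of (A2) and (A3) is that a token can be added to a good structure only if its conflicts spell out a solution.

\begin{lemma}\label{lem:closed}
If $\theta$ is satisfiable on no tree, then $\psi_\theta$ is extension-closed.
\end{lemma}
\begin{proof}
Let $\str{A}\models\psi_\theta$ and $\str{A}\subseteq\str{B}$. We may assume $\str{B}\models\pr{Ax}_\theta$. Then $\str{A}\models\pr{Ax}_\theta$, and so $\str{A}\models\pr{Good}_\theta$. By Lemma~\ref{lem:tree}, the nodes of $\str{A}$ form a tree $T$ and $\str{B}$ has no other nodes. In particular, an element of $\str{A}$ is a token in $\str{A}$ just in case it is one in $\str{B}$. To conclude that $\str{B}\models\pr{Good}_\theta$, it is enough to show that every token of $\str{B}$ lies in $\str{A}$.

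Suppose that $v$ is a token at $(\bar s_1,\bar s_2)$ that is not in $\str{A}$. For each $(\bar s,\bar t)$ choose a token $x(\bar s,\bar t)$ of $\str{A}$ at that position, and let $u=x(\bar s_1,\bar s_2)$. As $K$ never holds between tokens of $\str{A}$, (A2) gives
\[
K\big(v,x(\bar s_1,\bar t_1)\big)\vee K\big(v,x(\bar s_2,\bar t_2)\big)\qquad\text{for all }\bar t_1,\bar t_2 .
\]
Hence there is $i\in\{1,2\}$ such that $K(v,x(\bar s_i,\bar t))$ holds for all $\bar t$. Choose $f(\bar t)\in L$ with $K_{f(\bar t)}(v,x(\bar s_i,\bar t))$. If $(\bar t,f(\bar t))$ clashed with $(\bar t',f(\bar t'))$, then (A3) would give $K(x(\bar s_i,\bar t),x(\bar s_i,\bar t'))$, which is false. So $f$ is a solution on $T$, contrary to the hypothesis.
\end{proof}

\subsection{Translation to Graphs}

All the sentences above use only unary and binary symbols. This allows a translation to graphs that adds no quantifier alternation. It follows the general plan of the strongly existential interpretations of Chen and Flum~\cite{CF21}.

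\begin{lemma}\label{lem:graphs}
Let $\sigma$ consist of unary and binary symbols. We can assign a graph $\widehat{\str{A}}$ to each $\sigma$-structure $\str{A}$, and a graph sentence $\widehat\psi$ to each first-order $\sigma$-sentence $\psi$, so that the following hold.
\begin{enumerate}[(1)]
\item $\widehat{\str{A}}\models\widehat\psi$ if, and only if, $\str{A}\models\psi$.
\item If $\str{A}$ embeds in $\str{B}$, then $\widehat{\str{A}}$ embeds in $\widehat{\str{B}}$.
\item Each of these properties passes from $\psi$ to $\widehat\psi$: being extension-closed, being $\Sigma_n$, being $\Pi_n$ (for $n\geq2$), and being definable in \Datalog.
\item For each graph sentence $\eta$ in $\Sigma_n$, $\Pi_n$ or \EL{k}, there is a $\sigma$-sentence in the same class that holds in $\str{A}$ exactly when $\widehat{\str{A}}\models\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Coding unary relations by loops, we may take $\sigma$ to consist of binary symbols $R_1,\ldots,R_m$. Let $c=\max(2m,8)$. Join three paths of lengths $1$, $2$ and $c-3$ at a common endpoint, and let $Z$ be the complement of the resulting graph, with vertices $w_0,\ldots,w_c$. It has no non-trivial automorphism. Every vertex of $Z$ lies in a $4$-clique. Indeed, deleting a vertex and its neighbours from the three joined paths leaves a forest on at least five vertices, and this has an independent set of size three.

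The graph $\widehat{\str{A}}$ consists of $Z$ and vertices $(a,i)$ for $a\in\str{A}$ and $0\leq i\leq 2m$. We join $(a,i)$ to $w_i$, we join $(a,0)$ to $(a,i)$ for $i\geq1$, and we join $(a,2j-1)$ to $(b,2j)$ whenever $R_j(a,b)$ holds. Item~(2) is clear.

A clique meeting both $Z$ and the rest of the graph has two vertices. The rest of the graph is properly $3$-coloured according as $i$ is zero, odd, or even and positive. So all $4$-cliques lie in $Z$. Let $\zeta(y_0,\ldots,y_c)$ be the quantifier-free formula saying that $w_i\mapsto y_i$ is an embedding of $Z$. It follows that $\bar w$ is the only tuple satisfying $\zeta$ in $\widehat{\str{A}}$.

Let $\delta(x_0,\ldots,x_{2m},\bar y)$ say that each $x_i$ is adjacent to $y_i$ and is not among the $\bar y$, and that $x_0$ is adjacent to $x_1,\ldots,x_{2m}$. For a graph $G$ and a tuple $\bar y$, let $D(G,\bar y)$ be the set of tuples $\bar x$ satisfying $\delta$, with $R_j(\bar x,\bar x')$ holding when $x_{2j-1}$ is adjacent to $x'_{2j}$. Then $D(\widehat{\str{A}},\bar w)\cong\str{A}$. Since the definition is quantifier-free, $G\subseteq G'$ implies $D(G,\bar y)\subseteq D(G',\bar y)$. Replacing variables by tuples and relativizing to $\delta$ gives a formula $\psi^\delta(\bar y)$, with the same alternation pattern as $\psi$, that evaluates $\psi$ in $D(G,\bar y)$. Let $\pr{Two}$ be the existential sentence saying that two distinct tuples satisfy $\zeta$, and put
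\[
\widehat\psi\;:=\;\pr{Two}\vee\exists\bar y\,\big(\zeta(\bar y)\wedge\exists\bar x\,\delta(\bar x,\bar y)\wedge\psi^\delta(\bar y)\big).
\]
This gives (1), and the first two claims of (3). If $\psi$ is $\Pi_n$ with $n\geq2$, we use the equivalent form
\[
\pr{Two}\vee\Big(\exists\bar y\exists\bar x\,\big(\zeta(\bar y)\wedge\delta(\bar x,\bar y)\big)\wedge\forall\bar y\,\big(\zeta(\bar y)\rightarrow\psi^\delta(\bar y)\big)\Big).
\]
A \Datalog\ program for $\psi$ is translated in the same way. We replace its variables by tuples guarded by $\delta$, add $\bar y$ as arguments of every derived predicate, and split an inequality of tuples into several rules.

For (4), say that the \emph{kind} of $(a,i)$ is $i$, and that each vertex of $Z$ has a kind of its own. Once the kinds are fixed, adjacency and equality in $\widehat{\str{A}}$ are given by quantifier-free $\sigma$-formulas. Translate $\eta$ inductively, replacing $\exists x$ by a finite disjunction over kinds followed by $\exists x$, and dually for $\forall x$. This adds neither variables nor alternations.
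\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

We begin by stating the four theorems. The first already follows from Section~\ref{sec:properties}. The others rest on a pair of structures constructed in Section~\ref{sec:construction}, and are proved in Sections~\ref{sec:game}, \ref{sec:diagonal} and~\ref{sec:counting} respectively.

\begin{theorem}\label{thm:hierarchy}
Let $n\geq1$. There is an extension-closed $\Sigma_n$ graph sentence not equivalent to any $\Pi_n$ sentence if, and only if, $n\neq2$. There is an extension-closed $\Pi_n$ graph sentence not equivalent to any $\Sigma_n$ sentence if, and only if, $n\neq1$. When they exist, the sentences can be chosen to be definable in \Datalog.
\end{theorem}
\begin{proof}
Let $n\geq2$, let $\phi$ be given by Lemma~\ref{lem:dotdepth}, and put $\psi=\phi^+$. By Lemmas~\ref{lem:words} and~\ref{lem:graphs}(3), $\widehat\psi$ is $\Pi_n$ and definable in \Datalog, hence extension-closed. If it were equivalent to a $\Sigma_n$ sentence, then by Lemma~\ref{lem:graphs}(1) and~(4) so would be $\psi$, and so would be $\phi$ on words. For $n\geq3$, the same argument applied to $(\neg\phi)^+$ gives the required $\Sigma_n$ sentence. For $n=1$, take $\exists x\exists y\,E(x,y)$.

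It remains to treat the two exceptions. An extension-closed $\Pi_1$ sentence true in $G$ is true in the disjoint union of $G$ with any $H$, and so in $H$. It therefore holds in all graphs or in none. The case of $\Sigma_2$ is Compton's observation (see~\cite{gurevich}). The existential witnesses in any model induce a model of bounded size, so an extension-closed $\Sigma_2$ sentence is equivalent to a $\Sigma_1$ sentence.
\end{proof}

\begin{theorem}\label{thm:infinitary}
There is an extension-closed $\Pi_2$ graph sentence that is not equivalent to any sentence of \EL{\omega}. In particular, it is not definable in \Datalog.
\end{theorem}

\begin{theorem}\label{thm:syntax}
Let $\Phi$ be a recursively enumerable set of extension-closed graph sentences of \LFP. Then some extension-closed $\Pi_2$ graph sentence is not equivalent to any member of $\Phi$.
\end{theorem}

By Compton's observation, neither theorem holds with $\Sigma_2$ in place of $\Pi_2$.

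\begin{theorem}\label{thm:counting}
The following are equivalent.
\begin{enumerate}[(1)]
\item Some recursively enumerable set of extension-closed graph sentences of \FPC\ contains an equivalent of every extension-closed $\Pi_2$ graph sentence.
\item Some such set contains an equivalent of every extension-closed graph sentence of \FPC.
\item There is a p-optimal proof system.
\end{enumerate}
\end{theorem}

\subsection{Construction of the Structures}\label{sec:construction}

Given a constraint $\theta$ and a tree $T$, we define $\sigma_\theta$-structures $\str{A}_\theta(T)$ and $\str{B}_\theta(T)$. Each consists of $T$, which interprets $\pr{Node}$ and the symbols of $\beta$, together with a disjoint set of tokens. The relations $P_i$ link each token to the coordinates of its position, and hold nowhere else.

The structure $\str{A}_\theta(T)$ has one token at each $(\bar s,\bar t)$, and all the relations $K_a$ are empty.

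The tokens of $\str{B}_\theta(T)$ are all ordered pairs of pieces. The token $((\bar s,a),(\bar t,b))$ is at $(\bar s,\bar t)$. For tokens $v$ and $x$, we let $K_b(v,x)$ hold when some piece of $v$ clashes with some piece of $x$, and the second piece of $x$ has label $b$.

\begin{lemma}\label{lem:AB}
The sentence $\psi_\theta$ is true in $\str{A}_\theta(T)$ and false in $\str{B}_\theta(T)$. If $\theta$ is satisfiable on $T$, then $\str{A}_\theta(T)$ embeds in $\str{B}_\theta(T)$.
\end{lemma}
\begin{proof}
By construction $\str{A}_\theta(T)\models\pr{Good}_\theta$. In $\str{B}_\theta(T)$, two distinct tokens at the same position have clashing pieces, and such tokens exist because $|L|\geq2$. So $\pr{Good}_\theta$ fails there. We check that $\pr{Ax}_\theta$ holds, (A1) being clear.

For (A2), the $i$th pieces of $u$ and $v$ differ for some $i\in\{1,2\}$. They give opposite values to some fact $\alpha(\bar s_i)$. The first piece of $x_i$ also gives a value to this fact, so it clashes with one of them. Hence $K(u,x_i)$ or $K(v,x_i)$ holds. For (A3), the premises say that the second pieces of $x$ and $y$ are $(\bar t,a)$ and $(\bar t',b)$, and that these clash. Hence $K(x,y)$ holds.

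Finally, let $f$ be a solution. Fix $T$ pointwise, and send the token at $(\bar s,\bar t)$ to $((\bar s,f(\bar s)),(\bar t,f(\bar t)))$. No $K_a$ holds between tokens in the image, so this is an embedding.
\end{proof}

From now on, $T_n$ denotes the complete binary tree of depth $n$, which has $2^n$ leaves.

\subsection{The Game Argument}\label{sec:game}

We apply the construction to the pigeonhole principle, with nodes as pigeons and leaves as holes. Duplicator follows the familiar strategy of keeping a partial injection. Let $\theta$ be the universal closure of the conjunction of
\begin{gather*}
\pr{Root}(p)\rightarrow\neg\pr{Leaf}(p)\wedge H(x,p),\\
H(x,p)\wedge\pr{Kids}(p,u,v)\rightarrow H(x,u)\vee H(x,v),\\
\pr{Leaf}(p)\wedge H(x,p)\wedge H(y,p)\rightarrow x=y .
\end{gather*}
Here $\rho=\{H\}$ and $r=5$.

\begin{lemma}\label{lem:game}
If $k\geq1$ and $2^n\geq10k$, then every \EL{k} sentence true in $\str{A}_\theta(T_n)$ is true in $\str{B}_\theta(T_n)$.
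\end{lemma}
\begin{proof}
Let $h$ be a partial injection from nodes to leaves. For $\bar s$ with entries in the domain of $h$, let $f_h(\bar s)$ be the label that makes $H(z_i,z_j)$ true exactly when $s_j\leq h(s_i)$. The value given to a fact depends only on that fact. All three conjuncts are satisfied, the last because $h$ is injective. So there is no clash among the pieces $(\bar s,f_h(\bar s))$.

Let $e_h$ fix $T_n$ pointwise and send the token at $(\bar s,\bar t)$ to $((\bar s,f_h(\bar s)),(\bar t,f_h(\bar t)))$ whenever this is defined. As in Lemma~\ref{lem:AB}, $e_h$ is a partial isomorphism. Let $F$ be the set of all restrictions of the maps $e_h$.

Consider the restriction of $e_h$ to a set $X$ of fewer than $k$ elements. It is unchanged if we restrict $h$ to the at most $10(k-1)$ nodes in the positions of the tokens in $X$. There are then enough unused leaves to extend $h$ to the at most ten nodes in the position of any further token. Nodes are in the domain of every $e_h$. Thus Theorem~\ref{thm:pebble} applies.
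\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinitary}]
Suppose $\theta$ is satisfiable on a tree. The root is not a leaf, so there are more nodes than leaves. Descending from the root, we find for each node $x$ a leaf $p$ with $H(x,p)$, and distinct nodes get distinct leaves. This is impossible, so $\psi_\theta$ is extension-closed by Lemma~\ref{lem:closed}. By Lemmas~\ref{lem:AB} and~\ref{lem:game}, it is not equivalent to a sentence of \EL{k} for any $k$. By Lemma~\ref{lem:graphs}, $\widehat{\psi_\theta}$ is the required graph sentence.
\end{proof}

\subsection{The Diagonal Argument}\label{sec:diagonal}

The proof of Theorem~\ref{thm:syntax} exploits a gap between two quantities. A constraint on $T_n$ can describe a computation of length about $2^n$. On the other hand, our structures are so symmetric that a fixed \LFP\ sentence can be evaluated on them in time polynomial in $n$. We establish these facts in turn. The first uses the standard encoding of a run as a table.

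\begin{lemma}\label{lem:machine}
From a machine $M$ one can compute a constraint $\theta_M$ that is satisfiable on a tree with $N$ leaves if, and only if, $M$ accepts in fewer than $N$ steps.
\end{lemma}
\begin{proof}
All symbols below other than those of $\beta$ belong to $\rho$, and all variables are universally quantified. A first group of conjuncts orders the leaves:
\begin{gather*}
\pr{Kids}(p,u,v)\rightarrow\big(\pr{Left}(u)\leftrightarrow\neg\pr{Left}(v)\big),\\
\pr{Leaf}(x)\rightarrow\pr{Lm}(x,x)\wedge\pr{Rm}(x,x),\\
\pr{Kids}(p,u,v)\wedge\pr{Left}(u)\rightarrow\big(\pr{Lm}(u,x)\rightarrow\pr{Lm}(p,x)\big)\wedge\big(\pr{Rm}(v,x)\rightarrow\pr{Rm}(p,x)\big),\\
\pr{Kids}(p,u,v)\wedge\pr{Left}(u)\wedge\pr{Rm}(u,x)\wedge\pr{Lm}(v,y)\rightarrow\pr{Next}(x,y),\\
\pr{Root}(p)\rightarrow\big(\pr{Lm}(p,x)\rightarrow\pr{First}(x)\big)\wedge\big(\pr{Rm}(p,x)\rightarrow\pr{Last}(x)\big).
\end{gather*}
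In any model, $\pr{Left}$ determines a left-to-right order $\ell_1,\ldots,\ell_N$ of the leaves. By induction on the height of $p$, $\pr{Lm}$ and $\pr{Rm}$ relate $p$ to its leftmost and rightmost leaf respectively. So $\pr{First}(\ell_1)$, $\pr{Last}(\ell_N)$ and all $\pr{Next}(\ell_i,\ell_{i+1})$ hold. Also, every tree has an expansion satisfying this group in which these are the only instances of the three relations.

Let $q_0$ be the initial state of $M$ and $\square$ the blank. An instruction $\iota=(q,a,q',a',d)$ applies in state $q$ on symbol $a$. It enters $q'$, writes $a'$ and moves by $d\in\{-1,0,1\}$. We add instructions that let $M$ idle in its accepting states. In the second group, all variables are restricted to leaves.
\begin{itemize}
\item $\pr{First}(t)\rightarrow\pr{Sym}_\square(t,x)\wedge(\pr{First}(x)\rightarrow\pr{Head}_{q_0}(t,x))$.
\item $\pr{Next}(t,t')\rightarrow\bigvee_\iota\pr{Do}_\iota(t)$.
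\item For each $\iota=(q,a,q',a',d)$, state $e$ and symbol $b$, the premise $\pr{Next}(t,t')\wedge\pr{Do}_\iota(t)\wedge\pr{Head}_e(t,x)$ implies each of the following:
\begin{itemize}
\item $\neg\pr{Sym}_b(t,x)$, if $(e,b)\neq(q,a)$;
\item $\neg\pr{First}(x)$, if $d=-1$;
\item $\pr{Sym}_{a'}(t',x)$, and $y\neq x\wedge\pr{Sym}_b(t,y)\rightarrow\pr{Sym}_b(t',y)$;
\item $\mu_d(x,y)\rightarrow\pr{Head}_{q'}(t',y)$, where $\mu_{-1}$, $\mu_0$ and $\mu_1$ are $\pr{Next}(y,x)$, $x=y$ and $\pr{Next}(x,y)$.
\end{itemize}
\item $\pr{Last}(t)\rightarrow\neg\pr{Head}_q(t,x)$ for each non-accepting $q$.
\end{itemize}
An accepting run of fewer than $N$ steps can be prolonged to $N$ configurations, and it stays within the first $N$ cells. We obtain a model by recording cell $j$ of configuration $i$ at $(\ell_i,\ell_j)$, and the $i$th instruction at $\ell_i$. Conversely, take a model. By induction on $i\leq N$, choosing at each step an $\iota$ with $\pr{Do}_\iota(\ell_i)$, we obtain a run whose $i$th configuration has all its $\pr{Sym}$ and $\pr{Head}$ facts true at $\ell_i$. By the last conjunct, its $N$th configuration is accepting.
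\end{proof}

For $\theta=\theta_M$, let $\gamma_M$ be the graph sentence $\widehat{\psi_\theta}$, and let $G_{M,n}$ and $H_{M,n}$ be the graphs assigned by Lemma~\ref{lem:graphs} to $\str{A}_\theta(T_n)$ and $\str{B}_\theta(T_n)$. Say that a sentence \emph{separates} $(M,n)$ if it is true in $G_{M,n}$ and false in $H_{M,n}$.

\begin{lemma}\label{lem:separate}
\begin{enumerate}[(1)]
\item If $M$ does not accept, then $\gamma_M$ is an extension-closed $\Pi_2$ sentence that separates $(M,n)$ for every $n$.
\item If some extension-closed graph sentence separates $(M,n)$, then $M$ does not accept in fewer than $2^n$ steps.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) follows from Lemmas~\ref{lem:machine}, \ref{lem:closed}, \ref{lem:AB} and~\ref{lem:graphs}. For (2), if $M$ accepts in fewer than $2^n$ steps, then $G_{M,n}$ embeds in $H_{M,n}$ by Lemmas~\ref{lem:machine}, \ref{lem:AB} and~\ref{lem:graphs}(2).
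\end{proof}

Evaluating fixed points on a small quotient of a structure is an idea due to Lindell~\cite{lindell}, for binary trees, and to Abiteboul and Vianu~\cite{AV}. We need the following instance of it.

\begin{lemma}\label{lem:evaluate}
There is an algorithm that, given $M$, $n$ and a graph sentence $\eta$ of \LFP, decides whether $\eta$ separates $(M,n)$. For fixed $M$ and $\eta$, it runs in time polynomial in $n$.
\end{lemma}
\begin{proof}
Identify the nodes of $T_n$ with the binary strings of length at most $n$. The \emph{profile} of an $m$-tuple $\bar t$ of nodes is the matrix whose $(i,j)$ entry is the length of the longest common prefix of $t_i$ and $t_j$. It is invariant under automorphisms and determines the quantifier-free type of $\bar t$. If two tuples have the same profile, their sets of prefixes are isomorphic subtrees, and the isomorphism extends level by level to an automorphism of $T_n$. So profiles correspond to orbits, and there are at most $(n+1)^{m^2}$ of them.

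For fixed $m$ we can list the profiles in polynomial time. Indeed, the prefixes of $\bar t$ form a subtree with fewer than $m$ branching nodes. After applying an automorphism, we may assume that any node with just one child in this subtree continues with $0$. Each $t_i$ then contains fewer than $m$ ones, and there are polynomially many tuples of such strings.

Now take either of the two graphs. Every vertex can be named by a $2r$-tuple of nodes and a \emph{tag} from a finite set depending only on $M$. The tag records the kind of the vertex, whether it comes from a node or a token, and any labels. Coordinates that are not needed are ignored. Once the tags are fixed, equality and adjacency of the named vertices are given by quantifier-free $\beta$-formulas computable from $M$. So the automorphisms of $T_n$ act on the graph, and preserve every relation that arises in evaluating $\eta$, including the stages of fixed points. Here we treat first-order parameters of a fixed-point operator as further arguments of its relation variable.

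We store each such relation as a list, giving the tags and the profile of the names of its tuples. For fixed $M$ and $\eta$ these lists have polynomial length. Boolean operations, rearrangement of variables and projection can be carried out on them in polynomial time. Each stage of a fixed-point iteration before the last adds an entry to a list, so there are polynomially many stages. As the nesting depth of $\eta$ is fixed, the total time is polynomial.
\end{proof}

What remains is a time-bounded form of G\"odel's argument, of the kind used for finitistic consistency statements~\cite{pudlak}. We build a machine that accepts if it quickly finds evidence, from $\Phi$, that it has not accepted.

\begin{proof}[Proof of Theorem~\ref{thm:syntax}]
Suppose that $\Phi$ contains an equivalent of every extension-closed $\Pi_2$ graph sentence. Let \textsc{Search} be the algorithm that, on input $(M,n)$, tests the members of $\Phi$ in their order of enumeration using Lemma~\ref{lem:evaluate}, and stops if it finds one that separates $(M,n)$. It has two properties.
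\begin{enumerate}[(i)]
\item If it stops on $(M,n)$, then $M$ does not accept in fewer than $2^n$ steps.
\item If $M$ does not accept, then it stops on $(M,n)$ for all $n$, in time bounded by a polynomial in $n$ that depends on $M$.
\end{enumerate}
The first is Lemma~\ref{lem:separate}(2). For the second, by Lemma~\ref{lem:separate}(1), $\Phi$ contains an equivalent of $\gamma_M$, and only a fixed finite number of sentences precede it.

Fix a standard coding of machines by binary strings in which each machine has arbitrarily long codes. For a code $w$, let $M_w$ be the machine that writes $w$ on its tape, returns to the first cell, and then behaves as the machine with code $w$. The first two phases take at most $2|w|+2$ steps, and $M_w$ is computable from $w$ in polynomial time.

Let $D$ be a deterministic machine that on input $w$ works in rounds $n=|w|,|w|+1,\ldots$. In round $n$ it simulates $n^{\lceil\log n\rceil}$ steps of \textsc{Search} on $(M_w,n)$, and accepts if \textsc{Search} stops. Simulation on one tape has polynomial overhead. So there is a constant $c$, independent of $w$, such that for $n\geq|w|\geq2$ all rounds up to round $n$ take at most $n^{c\log n}$ steps in total. Choose a code $w$ of $D$ so long that
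\[
2n+2+n^{c\log n}<2^n\qquad\text{for all }n\geq|w|,
\]
and put $M=M_w$.

If $M$ accepts, say in round $n$, then it accepts in fewer than $2^n$ steps and \textsc{Search} stops on $(M,n)$. This contradicts (i). If $M$ does not accept, then by (ii), for all large $n$, \textsc{Search} stops on $(M,n)$ within $n^{\lceil\log n\rceil}$ steps. But then $M$ accepts, which is again a contradiction.
\end{proof}

\subsection{Adding Counting}\label{sec:counting}

With counting, a sentence has access to numbers as large as the structure, and the proof of Lemma~\ref{lem:evaluate} no longer applies. Lemma~\ref{lem:separate} is still available, and it leads to the halting problem of Theorem~\ref{thm:CF}. For the converse direction we adapt Gurevich's device~\cite{gurevich88} of checking a semantic condition on all structures up to the size of the input.

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
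Clearly (2) implies (1).

Assume (1), witnessed by $\Phi$. Given $M$ and $m\geq1$, let $n$ be least with $2^n>m$, and run two procedures in parallel. The first searches for the least $t$ such that $M$ accepts in $t$ steps, and if it finds one, answers according as $t\leq m$. The second constructs $G_{M,n}$ and $H_{M,n}$, searches $\Phi$ for a sentence separating $(M,n)$, and if it finds one, answers no. By Lemma~\ref{lem:separate}(2), any answer is correct. If $M$ accepts, the first search ends after a time depending only on $M$. If not, the second ends at the latest on reaching an equivalent of $\gamma_M$. For fixed $M$, this involves evaluating a fixed finite set of \FPC\ sentences on graphs constructed in time polynomial in $m$. So (3) follows from Theorem~\ref{thm:CF}.

Assume (3), and take the algorithm of Theorem~\ref{thm:CF}. For a graph sentence $\phi$ of \FPC, let $M_\phi$ guess graphs $G\subseteq H$ and accept if $G\models\phi$ and $H\not\models\phi$. We can compute $c$ such that, if there is such a pair in which $H$ has $m$ vertices, then $M_\phi$ accepts in at most $cm^c$ steps. For $j\geq1$, let $X_{\phi,j}$ be the set of $m$ such that, for some $l$ with $1\leq l\leq m$, the algorithm fails to answer no on $(M_\phi,cl^c)$ within $jl^j$ steps. This set is closed upwards, and is decided in time polynomial in $m$, with a clock computable from $\phi$ and $j$. So we can compute an \FPC\ sentence $\xi_{\phi,j}$ saying that the number of vertices is in $X_{\phi,j}$. Let $\Phi$ consist of all sentences $\phi\vee\xi_{\phi,j}$.

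Let $G\subseteq H$ and $G\models\phi\vee\xi_{\phi,j}$. If $G\models\xi_{\phi,j}$, then $H\models\xi_{\phi,j}$. If $G\models\phi$ and $H\not\models\phi$, then the correct answer on $(M_\phi,c|H|^c)$ is yes, and again $H\models\xi_{\phi,j}$. So every member of $\Phi$ is extension-closed. Finally, if $\phi$ is itself extension-closed, then $M_\phi$ does not accept, and the algorithm answers no on $(M_\phi,cl^c)$ in time polynomial in $l$. For large $j$ the set $X_{\phi,j}$ is therefore empty, and $\phi\vee\xi_{\phi,j}$ is equivalent to $\phi$. This proves (2).
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have shown that there is no effective extension preservation theorem in the finite, either for \FO\ or for \LFP, and that the obstruction is already present in $\Pi_2$ sentences about graphs. Theorem~\ref{thm:syntax} can also be read as an incompleteness result. A consistent, recursively axiomatized extension of Peano arithmetic proves a sentence to be extension-closed only if it is so, since a finite counterexample could be verified in the theory. Hence, for each such theory, there is an extension-closed $\Pi_2$ property none of whose \LFP\ definitions is provably extension-closed.

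Sufficiently strong logics do provide a syntax. For first-order $\phi$, the existential second-order sentence ``some substructure satisfies $\phi$'' is extension-closed, and is equivalent to $\phi$ whenever $\phi$ is extension-closed. Theorem~\ref{thm:counting} shows that for \FPC\ the matter is tied to an open problem of proof complexity. We have not been able to decide whether Theorem~\ref{thm:syntax} extends to partial fixed-point logic, or more generally to every effective fragment of $L^\omega_{\infty\omega}$. An iteration in such a logic may take time exponential in the number of profiles, and this is more than a constraint on $T_n$ can accommodate in our argument.

Lyndon's positivity theorem also fails in the finite~\cite{AjG}. It would be interesting to know whether the first-order sentences that are monotone in a given relation symbol on finite structures have an effective syntax.

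\end{document}
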